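\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}
\title[The $p$-adic second Kronecker limit formula]{The duplication formula and the $p$-adic second Kronecker limit formula for CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

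\begin{abstract}
Let $E$ be an elliptic curve over an imaginary quadratic field $K$, with complex multiplication by $\cO_K$ and good reduction above $p\geq5$. The $p$-adic second Kronecker limit formula of Bannai, Furusho and Kobayashi expresses a $p$-adic Eisenstein-Kronecker function on $E$ through the logarithm of a theta function. In this paper, we give a short proof of it from the duplication formula for the Weierstrass $\sigma$-function. The same method shows that both sides of the formula are well defined.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

Fix a lattice $\Gamma$ in $\C$, of covolume $\pi A$, with Weierstrass invariants $g_2$, $g_3$ and discriminant $\Delta=g_2^3-27g_3^2$. For $z\notin\Gamma$, the Eisenstein-Kronecker-Lerch series
$$
K_0^*(0,z,s)=\sum_{\gamma\in\Gamma\setminus\{0\}}\frac{\exp\bigl((\gamma\ol z-z\ol\gamma)/A\bigr)}{|\gamma|^{2s}}\qquad(\operatorname{Re}s>1)
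$$
extends to an entire function of $s$. Kronecker's second limit formula gives its value at $s=1$ in terms of the reduced theta function $\theta(z)$ of $\Gamma$:
$$
AK_0^*(0,z,1)=-\log|\theta(z)|^2+\frac{|z|^2}{A}-\frac1{12}\log|\Delta|^2.
$$

Bannai, Furusho and Kobayashi \cite{BFK} found a $p$-adic analogue in the following setting. Let $K$ be an imaginary quadratic field. Assume that $g_2,g_3\in\cO_K$, that the curve
$$
E:y^2=4x^3-g_2x-g_3
$$
has complex multiplication by $\cO_K$, and that this model has good reduction above $p\geq5$. Put $\omega=dx/y$. Fix an embedding of $\Qb\subset\C$ into $\C_p$ and any branch $\log_p:\C_p^\times\to\C_p$ of the logarithm.

The expansions of $\theta$ at torsion points define, one residue disc at a time, a function $\log_p\theta$ on $E(\C_p)\setminus\{0\}$, whose differential is written $F_1^\col\omega$ (Definition \ref{def: log theta}). The $p$-adic Eisenstein-Kronecker function $K_0^\col(0,z,1)=E_{1,1}^\col(z)$ is defined in \cite{BFK} \S4.3 as the Coleman primitive $G$ of $-F_1^\col\omega$ which satisfies the distribution relation
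\begin{equation}\label{eq: distribution}
\sum_{v\in E[\alpha]}G(z+v)=G(\alpha z),
\end{equation}
as Coleman functions on $E\setminus E[\alpha]$, for every non-zero $\alpha\in\cO_K$. The purpose of this paper is to give a simple proof of their main theorem (\cite{BFK} Theorem 1.2), together with everything needed to make sense of it.

\begin{theorem}[$p$-adic second Kronecker limit formula]\label{thm: main}
Let $p\geq5$ be a prime of good reduction, ordinary or supersingular. Then $F_1^\col$ is a Coleman function, and exactly one Coleman primitive of $-F_1^\col\omega$ satisfies \eqref{eq: distribution} for all non-zero $\alpha\in\cO_K$. It is given by
$$
K_0^\col(0,z,1)=-\log_p\theta(z)-\frac1{12}\log_p\Delta.
$$
\end{theorem}

For ordinary primes, limit formulas for $p$-adic $L$-functions go back to Katz \cite{Ka} and de Shalit \cite{dS}. The only earlier proof of Theorem \ref{thm: main} that we know is the one in \cite{BFK}, which also appears in \cite{BK2}. It starts from the distribution relation of the two-variable Kronecker theta function, and derives a multiplicative distribution relation for powers of the translates of $\theta$. The constant in that relation is computed from theta values at half periods. A formula for translation by $p$-power torsion points then carries the relation to $\log_p\theta$, and the two sides are compared using powers of a Frobenius lift.

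We replace these steps by two classical identities,
$$
\theta(2z)=-\wp'(z)\theta(z)^4,\qquad\prod_{v\in E[2]}\wp'(z+v)=\Delta.
$$
The first gives $\log_p\theta(2z)-4\log_p\theta(z)=\log_py$. Since every residue disc has a finite orbit under doubling, this equation forces $\log_p\theta$ to be a Coleman function. Only one additive constant is then left, and summing the same equation over $E[2]$ determines it by the second identity. No result of \cite{BFK}, or of the papers on the Kronecker theta function on which it builds, is assumed. We use only textbook facts on elliptic curves and the general properties of Coleman integration stated in \S\ref{subsection: Coleman}.

The use of doubling comes from the theory of heights. Tate's characterization of the real-valued N\'eron function (\cite{Si} VI, Theorem 1.1) rests on an equation of the same shape as \eqref{eq: Tate} below, and Besser, M\"uller and Srinivasan \cite{BMS} use multiplication by $2$ to normalize $p$-adic log functions on abelian varieties. Balakrishnan and Besser \cite{BB} identify the logarithm of the Mazur-Tate sigma function, on the residue disc of the origin, with a double Coleman integral. Katagiri and Kobayashi \cite{KK} use the multiplication formulas for translated sigma series to study $p$-adic limits of division polynomials. What we add is the observation that the duplication formula alone matches the constants of integration of $\log_p\theta$ on all residue discs.

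\tableofcontents

\section{Classical identities for the theta function}

In this section, we recall the reduced theta function and prove the complex identities that we need. Let $\sigma$, $\zeta$, $\wp$ be the Weierstrass functions of $\Gamma$ (see \cite{Si} I \S5). By Legendre's relation, there is a constant $e^*$ such that $\zeta(z+\gamma)-\zeta(z)=e^*\gamma+\ol\gamma/A$ for all $\gamma\in\Gamma$. The reduced theta function $\theta(z):=\exp(-e^*z^2/2)\sigma(z)$ is odd and satisfies
\begin{equation}\label{eq: transformation}
\theta(z+\gamma)=\pm\exp\left(\frac{z\ol\gamma}{A}+\frac{\gamma\ol\gamma}{2A}\right)\theta(z)\qquad(\gamma\in\Gamma).
\end{equation}
Its translate by $u\in\C$ is defined by
$$
\theta_u(z):=\theta(z+u)\exp\left(-\frac{z\ol u}{A}-\frac{u\ol u}{2A}\right).
$$
By \eqref{eq: transformation}, we have $\theta_{u+\gamma}=\pm\exp\bigl((u\ol\gamma-\ol u\gamma)/2A\bigr)\theta_u$. Hence for $u\in\Gamma\otimes\Q$, the class of $u$ modulo $\Gamma$ determines $\theta_u$ up to a root of unity. With $\wp^*:=\wp+e^*$, the definition also gives
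\begin{equation}\label{eq: basic}
(\theta_u'/\theta_u)'(z)=-\wp^*(z+u),\qquad\theta_{-u}(-z)=-\theta_u(z).
\end{equation}
We identify $\C/\Gamma$ with $E(\C)$ by $(x,y)=(\wp,\wp')$, so that $\omega=dz$.

\begin{proposition}\label{pro: two}
For any $u\in\C$, we have
\begin{gather}
\theta_{2u}(2z)=-\wp'(z+u)\,\theta_u(z)^4,\label{eq: duplication}\\
\prod_{v\in E[2]}\wp'(z+v)=\Delta.\label{eq: product}
\end{gather}
\end{proposition}

\begin{proof}
We have $\theta_u(z)=e^Q\sigma(z+u)$, where $Q$ is a quadratic form in $z$, $u$, $\ol u$. Doubling $z$ and $u$ multiplies $Q$ by $4$. Hence \eqref{eq: duplication} follows from $\sigma(2z)=-\wp'(z)\sigma(z)^4$ (\cite{Si} I, Corollary 5.6).

At each point of $E[2]$, one factor in \eqref{eq: product} has a triple pole and the other three vanish, so the product is constant. Write $4x^3-g_2x-g_3=4\prod_i(x-e_i)$. At the half period where $\wp=e_i$, we have $\wp''=2\prod_{j\neq i}(e_i-e_j)$. Since $\wp'(z)=-2z^{-3}+\cdots$, the limit of the product as $z\to0$ is
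$$
-16\prod_{i\neq j}(e_i-e_j)=16\prod_{i<j}(e_i-e_j)^2=\Delta.
$$
This proves \eqref{eq: product}.
\end{proof}

\begin{lemma}\label{lem: trace}
For any non-zero $\alpha\in\cO_K$, we have
$$
\sum_{v\in E[\alpha]}\wp^*(z+v)=\alpha^2\wp^*(\alpha z).
$$
\end{lemma}

\begin{proof}
By \eqref{eq: transformation}, the function $Z(z):=\theta'(z)/\theta(z)-\ol z/A$ is $\Gamma$-periodic. In the difference $\sum_vZ(z+v)-\alpha Z(\alpha z)$, the terms in $\ol z$ cancel because $\#E[\alpha]=\alpha\ol\alpha$. The simple poles cancel because both parts have residue $1$ at each point of $E[\alpha]$. The difference is therefore entire and periodic, hence constant. Now apply $\partial/\partial z$.
\end{proof}

\section{Algebraic and $p$-adic properties of the theta function}

In this section, we first show that the expansions of $\theta$ at torsion points are algebraic. We then define $\log_p\theta$ and prove its duplication formula.

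\subsection{Algebraicity at torsion points}

The following observation is used both here and in the main step of the proof.

\begin{lemma}\label{lem: orbit}
Let $S$ be a torsion abelian group, $W$ a torsion-free abelian group and $k\geq2$ an integer. If a map $c:S\to W$ satisfies $c(2u)=kc(u)$ for all $u$, then $c=0$.
\end{lemma}

\begin{proof}
Given $u$, choose $m>n\geq0$ with $2^mu=2^nu$. Then $(k^m-k^n)c(u)=0$.
\end{proof}

The next proposition is known (see \cite{BK1} \S2), but duplication gives a quick proof.

\begin{proposition}\label{pro: algebraic}
The constant $e^*$ is algebraic, and $\theta_u(z)\in\Qb[[z]]$ for every $u\in\Gamma\otimes\Q$.
\end{proposition}

\begin{proof}
For $u\in\Gamma\otimes\Q$, the Laurent coefficients of $\wp(z+u)$ are algebraic, since $E$, $\omega$ and the torsion points are defined over $\Qb$. Take $\alpha\notin\Z$ and evaluate Lemma \ref{lem: trace} at a torsion point outside $E[\alpha]$. This shows that $(\alpha\ol\alpha-\alpha^2)e^*$, and hence $e^*$, is algebraic.

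Write $\theta_u(z)=a_uz^{\delta_u}(1+b_uz+\cdots)$ with $a_u\neq0$ and $\delta_u\in\{0,1\}$. The classes of $a_u$ and $b_u$ in the torsion-free groups $\C^\times/\Qb^\times$ and $\C/\Qb$ depend only on $u$ modulo $\Gamma$. The first two terms of \eqref{eq: duplication} show that $a_{2u}/a_u^4$ and $2b_{2u}-4b_u$ are algebraic. By Lemma \ref{lem: orbit} with $k=4$ and $k=2$, so are $a_u$ and $b_u$. The differential equation in \eqref{eq: basic} now shows that $\theta_u'/\theta_u=\delta_u/z+b_u+\cdots$ has algebraic coefficients. Hence so does $\theta_u/a_u$.
\end{proof}

\subsection{The function $\log_p\theta$}

Let $\cO$ be the ring of integers of $\C_p$, and let $\frp$ be the prime of $K$ determined by our embedding. Let $S\subset E(\Qb)$ be the group of points killed by some element of $\cO_K$ prime to $\frp$. It contains $E[2]$. Reduction maps $S$ isomorphically onto $E(\Fb)$. Indeed, $E[\alpha]$ is finite \'etale over $\cO$ for $\alpha\notin\frp$, and every point of $E(\Fb)$ is killed by $\varpi^n-1$ for some $n\geq1$, where $\varpi\in\frp$ lifts the Frobenius endomorphism (\cite{Si} II, Proposition 10.4). Thus $E(\C_p)$ is the disjoint union of the residue discs $]u[$ for $u\in S$.

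We carry the parameter $t=-2x/y$ of $]0[$ to $]u[$ by translation, and so identify $]u[$ with the disc $|t|<1$. Let $\lambda(t)$ be the logarithm of the formal group. Then $\omega=\lambda'(t)dt$ with $\lambda'(t)\in1+t\cO[[t]]$, and $\partial:=\lambda'(t)^{-1}d/dt$ is the invariant derivation dual to $\omega$. Doubling maps $]u[$ to $]2u[$ by the series $[2](t)\in t\,\cO[[t]]^\times$. Since the model is smooth and $p$ is odd, the expansions of $x$ and $y$ on $]u[$ satisfy
\begin{equation}\label{eq: xy}
\begin{aligned}
x_u(t)&:=\wp(z+u)|_{z=\lambda(t)}\in t^{-2}\cO[[t]],\\
y_u(t)&:=\wp'(z+u)|_{z=\lambda(t)}\in t^{\operatorname{ord}_u(y)}\cO[[t]]^\times.
\end{aligned}
\end{equation}

We extend $\log_p$ to a homomorphism on $\C_p((t))^\times$ by the formal rule
$$
\log_p\bigl(at^n(1-h)\bigr):=\log_pa+n\log_pt-\sum_{j\geq1}\frac{h^j}{j}\qquad(a\in\C_p^\times,\ h\in t\,\C_p[[t]]).
$$
For a series in $t^n\cO[[t]]^\times$, the right hand side converges on $0<|t|<1$ to the logarithm of the value of that series.

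For $u\in S$, choose a lift to $\C$ and put $\wh\theta_u(t):=\theta_u(\lambda(t))$. By Proposition \ref{pro: algebraic}, we may regard this as an element of $\C_p[[t]]$. Since $\log_p$ kills roots of unity, $\log_p\wh\theta_u$ does not depend on the lift.

\begin{definition}[\cite{BFK} \S4.2, \S5.1]\label{def: log theta}
We define $\log_p\theta$ and $F_1^\col$ on each residue disc by
$$
\log_p\theta\,\big|_{]u[}:=\log_p\wh\theta_u(t),\qquad F_1^\col\big|_{]u[}:=\frac{\theta_u'(z)}{\theta_u(z)}\bigg|_{z=\lambda(t)}\qquad(u\in S).
$$
\end{definition}

In \cite{BFK}, the function $\theta_u'/\theta_u$ is denoted by $F_{u,1}$ and is introduced as the coefficient of $w^0$ in $\theta_u(z+w)/(\theta_u(z)\theta(w))$. By \eqref{eq: basic}, the function $\log_p\theta$ is even, and
\begin{equation}\label{eq: derivatives}
\partial\log_p\theta=F_1^\col,\qquad\partial F_1^\col=-(x+e^*).
\end{equation}
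Termwise integration preserves the radius of convergence. Hence \eqref{eq: xy} and \eqref{eq: derivatives} show that both expansions in Definition \ref{def: log theta} are power series converging on $|t|<1$, apart from the terms $\log_pt$ and $1/t$ when $u=0$.

\begin{proposition}[Duplication]\label{pro: p-adic duplication}
On $E(\C_p)\setminus E[2]$, we have
$$
\log_p\theta(2z)-4\log_p\theta(z)=\log_py(z).
$$
\end{proposition}

\begin{proof}
Let $u\in S$. Since $\lambda([2](t))=2\lambda(t)$, equation \eqref{eq: duplication} gives the identity
$$
\wh\theta_{2u}([2](t))=-y_u(t)\,\wh\theta_u(t)^4
$$
in $\Qb((t))$. Apply the formal logarithm; no convergence of $\wh\theta_u$ itself is needed for this. Both $[2](t)$ and $y_u(t)$ are units of $\cO[[t]]$ times powers of $t$, so the resulting identity may be evaluated at any $t$ with $0<|t|<1$, and also at $t=0$ if $u\notin E[2]$. This is the assertion on $]u[$.
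\end{proof}

\section{Construction of the Coleman functions}

In this section, we first state the facts on Coleman integration that we use. We then prove that $F_1^\col$ and $\log_p\theta$ are Coleman functions.

\subsection{Review of Coleman functions}\label{subsection: Coleman}

For non-zero $\alpha\in\cO_K$, put $U_\alpha:=E\setminus E[\alpha]$, and let $U:=U_1$. The ring $A_\loc(U_\alpha)$ is a product with one factor for each residue disc. If the disc does not meet $E[\alpha]$, the factor is the ring of power series converging on $|t|<1$. Otherwise it is $R[\log_pt]$, where $R$ is the ring of series $\sum_{n\in\Z}a_nt^n$ converging on some annulus $r<|t|<1$. The kernel of $\partial$ on $A_\loc(U_\alpha)$ consists of the functions which are constant on each disc, that is, of the maps $S\to\C_p$.

The Coleman functions form a $\C_p$-subalgebra $M(U_\alpha)\subset A_\loc(U_\alpha)$ with the following properties. They are instances of the general theory for curves with good reduction (\cite{C}, \cite{CdS} \S2; see also \cite{Bes}).
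\begin{enumerate}
\item[(C1)] $M(U_\alpha)$ contains every rational function without poles on $U_\alpha$. It contains $\log_pf$ for every rational function $f$ without zeros or poles on $U_\alpha$.
\item[(C2)] The map $\partial:M(U_\alpha)\to M(U_\alpha)$ is surjective, and its kernel is $\C_p$.
\item[(C3)] Coleman functions are stable under pull-back. Precisely, if $\varphi$ is a non-zero endomorphism of $E$ or a translation by a torsion point, and if $\varphi(U_\beta)\subset U_\alpha$, then $\varphi^*M(U_\alpha)\subset M(U_\beta)$.
\end{enumerate}

\subsection{$\log_p\theta$ as a Coleman function}\label{subsection: main step}

The following criterion is the main step. It is modeled on the usual Frobenius criterion (compare \cite{BFK} \S4.1), with doubling in place of Frobenius.

\begin{lemma}\label{lem: criterion}
Let $f\in A_\loc(U)$, and let $k\geq2$ be an integer. If $\partial f\in M(U)$ and $f(2z)-kf(z)\in M(U_2)$, then $f\in M(U)$.
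\end{lemma}

\begin{proof}
By (C2), there is $g\in M(U)$ with $\partial g=\partial f$. Then $c:=f-g$ is constant on each disc, and we view it as a map $S\to\C_p$. The function $c(2z)-kc(z)$ lies in $M(U_2)$ by the hypothesis and (C3), and its derivative is zero. By (C2), it is a single constant $C$. Replacing $g$ by $g-C/(k-1)$, we may assume that $C=0$. Then $c(2u)=kc(u)$ for all $u\in S$, so $c=0$ by Lemma \ref{lem: orbit}.
\end{proof}

\begin{corollary}\label{cor: Coleman}
Both $F_1^\col$ and $\log_p\theta$ belong to $M(U)$.
\end{corollary}

\begin{proof}
Differentiating Proposition \ref{pro: p-adic duplication} gives
$$
F_1^\col(2z)-2F_1^\col(z)=\frac{\partial y}{2y}.
$$
By (C1), we have $x+e^*\in M(U)$, and both $\partial y/2y$ and $\log_py$ lie in $M(U_2)$. In view of \eqref{eq: derivatives}, Lemma \ref{lem: criterion} applies first to $F_1^\col$ with $k=2$, and then to $\log_p\theta$ with $k=4$.
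\end{proof}

\section{The $p$-adic second limit formula}

In this section, we prove Theorem \ref{thm: main}. By Corollary \ref{cor: Coleman} and \eqref{eq: derivatives},
$$
\Xi(z):=-\log_p\theta(z)-\frac1{12}\log_p\Delta
$$
is a Coleman primitive of $-F_1^\col\omega$. It remains to check its normalization.

\begin{lemma}\label{lem: constant}
The function $\Xi$ satisfies \eqref{eq: distribution} for $\alpha=2$.
\end{lemma}

\begin{proof}
Proposition \ref{pro: p-adic duplication} reads
\begin{equation}\label{eq: Tate}
4\Xi(z)=\Xi(2z)+\log_py(z)-\frac14\log_p\Delta.
\end{equation}
Replace $z$ by $z+v$ and sum over the four points $v\in E[2]$. The last two terms cancel by \eqref{eq: product}, which is an identity of rational functions over $\Qb$. We are left with $4\sum_v\Xi(z+v)=4\Xi(2z)$.
\end{proof}

The relation for $\alpha=2$ implies all the others. The device of comparing two orders of summation, used at the end of the next proof, is taken from \cite{BFK} \S4.3.

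\begin{proposition}[Distribution relation]\label{pro: distribution}
The function $\Xi$ satisfies \eqref{eq: distribution} for every non-zero $\alpha\in\cO_K$.
\end{proposition}

\begin{proof}
By (C3), the function
$$
\Phi_\alpha(z):=\sum_{v\in E[\alpha]}\Xi(z+v)-\Xi(\alpha z)
$$
lies in $M(U_\alpha)$. It is even, and $\partial^2\Phi_\alpha=0$ by \eqref{eq: derivatives} and Lemma \ref{lem: trace}. By (C2), the odd function $\partial\Phi_\alpha$ is constant, hence zero, and so $\Phi_\alpha$ is a constant $c_\alpha$. Splitting $E[\alpha\beta]$ into cosets of $E[\alpha]$, we get
$$
\Phi_{\alpha\beta}(z)=\sum_{w\in E[\alpha\beta]/E[\alpha]}\Phi_\alpha(z+w)+\Phi_\beta(\alpha z),
$$
that is, $c_{\alpha\beta}=\beta\ol\beta\,c_\alpha+c_\beta$. Hence $4c_\alpha+c_2=c_{2\alpha}=\alpha\ol\alpha\,c_2+c_\alpha$. Since $c_2=0$ by Lemma \ref{lem: constant}, we obtain $c_\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
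By Corollary \ref{cor: Coleman} and (C2), the function $F_1^\col$ is a Coleman function, and the Coleman primitives of $-F_1^\col\omega$ are the functions $\Xi+C$ with $C\in\C_p$. By Lemma \ref{lem: constant}, such a function satisfies \eqref{eq: distribution} for $\alpha=2$ only if $4C=C$, that is, only if $C=0$. By Proposition \ref{pro: distribution}, the function $\Xi$ satisfies \eqref{eq: distribution} for all $\alpha$. Hence $K_0^\col(0,z,1)=\Xi(z)$. On $]0[$, the common expansion of the two sides converges for $0<|t|<1$, so the formula holds at every point of $E(\C_p)\setminus\{0\}$.
\end{proof}

\begin{remark}
Lemma \ref{lem: trace} and Propositions \ref{pro: algebraic} and \ref{pro: distribution} serve only to show that the two sides of the formula exist. Once their existence is granted, the whole proof consists of Propositions \ref{pro: two} and \ref{pro: p-adic duplication}, Lemmas \ref{lem: orbit} and \ref{lem: criterion} with $k=4$, and Lemma \ref{lem: constant}. The only isogeny that enters this comparison is multiplication by $2$.
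\end{remark}

\begin{thebibliography}{BMS}
\bibitem[BB]{BB} J. S. Balakrishnan and A. Besser, Coleman-Gross height pairings and the $p$-adic sigma function, J. Reine Angew. Math. \textbf{698} (2015), 89--104.
\bibitem[BFK]{BFK} K. Bannai, H. Furusho and S. Kobayashi, $p$-adic Eisenstein-Kronecker series for CM elliptic curves and the Kronecker limit formulas, Nagoya Math. J. \textbf{219} (2015), 269--302; arXiv:0807.4007.
\bibitem[BK1]{BK1} K. Bannai and S. Kobayashi, Algebraic theta functions and $p$-adic interpolation of Eisenstein-Kronecker numbers, Duke Math. J. \textbf{153} (2010), 229--295.
\bibitem[BK2]{BK2} K. Bannai and S. Kobayashi, The Kronecker limit formulas via the distribution relation, arXiv:0807.4008.
\bibitem[Bes]{Bes} A. Besser, Coleman integration using the Tannakian formalism, Math. Ann. \textbf{322} (2002), 19--48.
\bibitem[BMS]{BMS} A. Besser, J. S. M\"uller and P. Srinivasan, $p$-adic adelic metrics and Quadratic Chabauty I, arXiv:2112.03873.
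\bibitem[C]{C} R. Coleman, Dilogarithms, regulators and $p$-adic $L$-functions, Invent. Math. \textbf{69} (1982), 171--208.
\bibitem[CdS]{CdS} R. Coleman and E. de Shalit, $p$-adic regulators on curves and special values of $p$-adic $L$-functions, Invent. Math. \textbf{93} (1988), 239--266.
\bibitem[dS]{dS} E. de Shalit, \textit{Iwasawa theory of elliptic curves with complex multiplication}, Academic Press, 1987.
\bibitem[KK]{KK} Y. Katagiri and S. Kobayashi, $p$-adic properties of division polynomials and algebraic sigma functions, arXiv:2609.07024.
\bibitem[Ka]{Ka} N. Katz, $p$-adic interpolation of real analytic Eisenstein series, Ann. of Math. \textbf{104} (1976), 459--571.
\bibitem[Si]{Si} J. H. Silverman, \textit{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics \textbf{151}, Springer, 1994.
\end{thebibliography}
\end{document}
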